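\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Sing}{\operatorname{Sing}}
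\newcommand{\sk}{\operatorname{sk}}

\title{The homotopy types modelled by Crans' semi-strict $4$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which homotopy $4$-types are modelled by Crans' $4$-teisi with all cells invertible. These structures are the four-dimensional counterparts of $\Gray$-groupoids, which model all $3$-types. A $4$-type has such a model if and only if the classes $u\eta_2\eta_3$ and $[u,v]\eta_3$ vanish for all $u,v\in\pi_2$. The condition is necessary for every realisation functor, so the $4$-type of $S^2$ has no such model. The obstruction comes from the failure of semi-strict trinatural transformations to compose. Following an idea of Miranda, we pass to the transformations which the semi-strict ones generate. The resulting $4$-groupoids still have strict inverses, and we show that they model every $4$-type.
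\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Strict $3$-groupoids cannot model the $3$-type of $S^2$ \cite{Simpson}. Weakening one law is enough to repair this. In a $\Gray$-groupoid, interchange holds up to a $3$-cell while associativity, units and inverses remain strict, and $\Gray$-groupoids model all $3$-types. That theorem is due to Joyal and Tierney, with published proofs in \cite{Berger,Lack}.

To continue the pattern, Crans constructed a tensor product of $\Gray$-categories and studied the categories enriched over it, called \emph{$4$-teisi} (singular \emph{$4$-tas}) \cite{Crans99,Crans00}. He conjectured that every weak $4$-category is equivalent to a $4$-tas, and he proposed teisi as a setting for non-abelian homotopical algebra \cite{Crans01}. The first test of the latter proposal is whether the theorem of Joyal and Tierney survives one dimension higher.
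\begin{quote}
\emph{Is every homotopy $4$-type modelled by a $4$-tas in which every cell is invertible?}
\end{quote}
We know of no earlier answer, and Bourke and Lobbia \cite{BL26} report no progress on Crans' conjecture since it was made. Other algebraic models of $4$-types do exist \cite{Loday,CC}, and Fukuda and Shu \cite{FS} have recently matched $3$-crossed modules with a globular notion of Gray $4$-group. These are not defined by enrichment over Crans' tensor product.

Each $2$-cell of a $4$-tas acts on the hom-$\Gray$-categories by a \emph{semi-strict} transformation, meaning one that respects composition of $1$-cells exactly. A composite of semi-strict transformations is generally not semi-strict \cite{Crans99,BG}. Miranda \cite{Miranda} obtains a closed structure in spite of this, by admitting all such composites and arguing on the semi-strict generators. We apply that idea to the question above.

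\subsection{Our contributions}

Write $\eta_2\colon S^3\to S^2$ for the Hopf map and $\eta_3\colon S^4\to S^3$ for its suspension. Consider the following condition on a space $X$.
\begin{equation}\label{star}
u\eta_2\eta_3=0\quad\text{and}\quad [u,v]\eta_3=0\qquad\text{for all }x\in X\text{ and }u,v\in\pi_2(X,x).\tag{$*$}
\end{equation}
Theorem \ref{main} shows that a $4$-type is modelled by a $4$-tas with invertible cells if and only if it satisfies \eqref{star}. Since $\pi_4S^2$ is generated by $\eta_2\eta_3\neq0$, the question has a negative answer. The same theorem shows that every $4$-type has a model, with strict inverses, once $2$-cells are allowed to act by composites of semi-strict transformations and their inverses.

The closest earlier result is due to Gurski, Johnson, Osorno and Stephan \cite{GJOS}, who show that no strict skeletal Picard $2$-category realises the $2$-truncation of the sphere spectrum. Our obstruction is an unstable form of theirs, as we explain in Remark \ref{gjos}. The notion of realisation functor is Simpson's \cite{Simpson}, and the ambient closed structure is that of Bourke and Lobbia \cite{BL23}. The product maps of Section \ref{sec:fund} extend the shuffle maps for crossed complexes \cite{Tonks}. We obtain their top cells by lifting along a locally fully faithful map, a device familiar from \cite{Gurski}.

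We do not address Crans' conjecture for weak $4$-categories, where inverses need not be strict. Our positive results concern which homotopy types are realised, and we do not claim an equivalence of homotopy categories.

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} defines the three kinds of $4$-groupoid that we compare and states the results that we quote.
\item Section \ref{sec:obs} proves that \eqref{star} is necessary, in Theorem \ref{necessity}.
\item Section \ref{sec:fund} attaches a semi-strictly generated $4$-groupoid to each simplicial group.
\item Section \ref{sec:real} constructs a realisation functor. Theorem \ref{realisation} shows that it recovers the original $4$-type.
\item Section \ref{sec:strict} shows that under \eqref{star} the unwanted interchangers can be collapsed, and completes the proof of Theorem \ref{main}.
\item Section \ref{sec:relation} gives examples and compares our obstruction with earlier ones.
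\item The Appendices recall the higher cells between $\Gray$-functors.
\end{itemize}

\begin{notation}
In a $\Gray$-category, juxtaposition denotes composition of $1$-cells and whiskering by $1$-cells, and $\circ$ denotes vertical composition of $2$-cells. The interchanger of $2$-cells $u$ and $v$, with $u$ written on the left, is $\chi(u,v)$. \emph{Invertible} always means strictly invertible. A \emph{$\Gray$-groupoid} is a $\Gray$-category whose $1$-, $2$- and $3$-cells are invertible. We write $\one$ for the terminal $\Gray$-category and $\two$ for the one freely generated by an arrow.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Multimaps of $\Gray$-categories}

Let $[\fA,\fB]$ be the $\Gray$-category of $\Gray$-functors, unital lax transformations, modifications and perturbations, denoted $\mathbf{Lax}(\fA,\fB)_s$ in \cite{BL23}. When $\fB$ is a $\Gray$-groupoid, its $1$-cells are the unital trinatural transformations of Definition \ref{transfors}. We orient their $2$-cell components as in \cite{Miranda}.

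\begin{theorem}[\cite{BL23,Manzyuk}]\label{closed}
The $\Gray$-categories $[\fA,\fB]$ are the internal homs of a closed structure on $\Gray$-$\mathbf{Cat}$ with unit $\one$. Hence $\Gray$-categories are the objects of a multicategory $\mathbb M$, whose multimaps $\fA_1,\dots,\fA_n\to\fB$ are the objects of $[\fA_1,\dots[\fA_n,\fB]\dots]$.
\end{theorem}

This is the sharp lax structure of \cite{BL23}. Its unit comparisons are invertible because transformations are unital; compare \cite[Section 5]{Miranda}. In $\mathbb M$, substitution of objects and composition with $\Gray$-functors are given by evaluation. Substituting the object of $\one$ is a bijection between multimaps with and without a copy of $\one$ in a given position.

\begin{remark}\label{components}
As in \cite[Remark 2.2.3]{Miranda}, we regard a multimap as a family of cells in its codomain, called its \emph{components}. A binary map $F\colon\fA,\fB\to\fC$ into a $\Gray$-groupoid consists of the following.
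\begin{itemize}
\item[(B1)] $\Gray$-functors $F(a,-)$ and $F(-,b)$ which agree on objects.
\item[(B2)] For $f\colon a\to a'$ and $g\colon b\to b'$, a $2$-cell $F(f,g)\colon F(f,b')F(a,g)\Rightarrow F(a',g)F(f,b)$. It is an identity if $f$ or $g$ is, and
\[F(f'f,g)=\big(F(f',g)F(f,b)\big)\circ\big(F(f',b')F(f,g)\big).\]
\item[(B3)] $3$-cells $F(\phi,g)$ and $F(f,\psi)$ for $2$-cells $\phi$ and $\psi$, and compositors $F(f;g',g)$. Their sources and targets are composites of cells from (B1) and (B2).
\end{itemize}
All remaining axioms are equations between $3$-cells. In any arity, a component of dimension at most two has objects in all but at most two variables. The boundary of a component of dimension three is a composite of lower components.
\end{remark}

A unital transformation is \emph{semi-strict} if its compositors are identities. The next lemma is the groupoid form of \cite[Lemma 8.2.2]{Miranda}.

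\begin{lemma}\label{composite}
Let $p$ and $q$ be composable unital transformations between $\Gray$-functors into a $\Gray$-groupoid. Any three of the following statements imply the fourth.
\begin{enumerate}
\item $p$ is semi-strict.
\item $q$ is semi-strict.
\item $qp$ is semi-strict.
\item $\chi(q_g,p_f)$ is an identity for every composable pair $(g,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{compformula}, the compositor $(qp)_{g,f}$ is a composite of whiskerings of $\chi(q_g,p_f)$, $p_{g,f}$ and $q_{g,f}$, each occurring once. In a $\Gray$-groupoid, whiskering preserves and reflects identity $3$-cells.
\end{proof}

\subsection{Semi-strict $4$-groupoids}

\begin{definition}\label{fourgroupoid}
A \emph{semi-strict $4$-groupoid} $T$ is a category enriched in $\mathbb M$ whose homs are $\Gray$-groupoids and whose $1$-cells are invertible. Here the $k$-cells of the homs are called $(k+1)$-cells of $T$. Write $m\colon T(y,z),T(x,y)\to T(x,z)$ for composition, so that each $2$-cell $a$ of $T$ acts by transformations $m(a,-)$. We call $T$
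\begin{itemize}
\item \emph{semi-strictly generated} if each $m(a,-)$ is a composite of semi-strict transformations and their inverses;
\item a \emph{Crans $4$-groupoid} if each $m(a,-)$ is semi-strict.
\end{itemize}
Morphisms are enriched functors. We let $\pi_0T$ be the set of isomorphism classes of objects, and put $\pi_{n+1}(T,x)=\pi_n(T(x,x),1_x)$.
\end{definition}

\begin{remark}
A $\Gray$-functor out of Crans' tensor product is a binary map $F$ for which every $F(f,-)$ is semi-strict \cite{Crans99}. Thus Crans $4$-groupoids are the $4$-teisi in which all cells are invertible. See \cite{BL26} for a comparison of the enriched description with the elementary axioms of \cite{Crans00}. The hom of \cite{Miranda} is generated under composition alone, and in the groupoid setting we generate under inverses as well.
\end{remark}

\begin{definition}
A \emph{realisation functor} on a full subcategory of semi-strict $4$-groupoids is a functor $\rho$ to spaces, together with natural maps $\operatorname{ob}T\to\rho T$ inducing bijections $\pi_0T\cong\pi_0\rho T$, and natural group isomorphisms $\pi_n(T,x)\cong\pi_n(\rho T,x)$ for all $n\geq1$.
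\end{definition}

\subsection{$\Gray$-groupoids and $3$-types}

We use the model structure of \cite{Lack} on $\Gray$-groupoids, in which all objects are fibrant. Its three classes of maps have the following properties.
\begin{itemize}
\item The weak equivalences are the triequivalences. In particular, they are bijective on the $3$-cells between any given pair of parallel $2$-cells.
\item The fibrations are the maps along which $k$-cells lift with prescribed source, for $1\leq k\leq3$.
\item The trivial fibrations are the maps along which $k$-cells lift with prescribed boundary, for $0\leq k\leq3$, and which are injective on parallel $3$-cells.
\end{itemize}

For a simplicial set $Y$, let $\Pi Y$ be its fundamental $\Gray$-groupoid. It is obtained from the loop groupoid of $Y$ by truncating the Moore complex at length two.

\begin{theorem}[\cite{DK,Conduche,Berger,Lack}]\label{Pi}
The functor $\Pi$ has the following properties.
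\begin{enumerate}
\item The objects and $1$-cells of $\Pi Y$ form the free groupoid on the non-degenerate edges of $Y$. Each $2$-simplex $\sigma$ gives a $2$-cell $\langle\sigma\rangle\colon(d_0\sigma)(d_2\sigma)\Rightarrow d_1\sigma$, naturally in $Y$. Degenerate simplices give identities. The underlying groupoid of each hom of $\Pi Y$ is free on the whiskerings $g\langle\sigma\rangle f$ with $\sigma$ non-degenerate.
\item $\Pi$ is a left Quillen equivalence from the homotopy theory of $3$-types to that of $\Gray$-groupoids. Both $\Pi$ and its right adjoint $N_3$ preserve $\pi_n$ for $n\leq3$, up to natural isomorphism.
\end{enumerate}
\end{theorem}

We also use Kan's loop group $GX$ of a reduced simplicial set $X$ \cite{Kan}. Its classifying space is weakly equivalent to $X$, the group $(GX)_n$ is generated by the $(n+1)$-simplices of $X$, and $G$ preserves inclusions.

Finally, if $Y$ is a complex of dimension two, then the universal cover of each component is homotopy equivalent to a wedge of $2$-spheres. By \cite{Hilton}, $\pi_3Y$ is therefore generated by the classes $u\eta_2$ and $[u,v]$ with $u,v\in\pi_2Y$.

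\section{The obstruction}\label{sec:obs}

Throughout this section $T$ is a Crans $4$-groupoid and $x$ is an object of $T$. We first find a class of $3$-cells of $T$ which interchange strictly, and then show that this class accounts for all Hopf composites and Whitehead products in $\pi_3$.

\subsection{Interchangers between braidings}

Let $\fK$ be the full sub-$\Gray$-groupoid of $T(x,x)$ on $1_x$. It is the hom of a Crans $4$-groupoid $T^x\subseteq T$ with one object and one $1$-cell, and the inclusion is an isomorphism on $\pi_n$ for $n\geq2$. By the unit axioms, $m(1_x,-)$ and $m(-,1_x)$ are identity functors. For $1$-cells $a,b$ of $\fK$ we therefore have $2$-cells
\[R_{a,b}:=m(a,b)\colon ab\Rightarrow ba.\]
Let $\cS$ be the smallest set of $2$-cells of $\fK$ that contains these and is closed under vertical composition, inverses and whiskering.

\begin{lemma}\label{braidings}\leavevmode
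\begin{enumerate}
\item Every member of $\cS$ is a vertical composite of cells $(R_{a,b}\,c)^{\pm1}$.
\item $\chi(u,v)$ is an identity for all $u,v\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Semi-strictness of $m(a,-)$ gives $R_{a,cb}=(cR_{a,b})\circ(R_{a,c}\,b)$. Hence
\[cR_{a,b}=R_{a,cb}\circ(R_{a,c}\,b)^{-1},\]
and part (1) follows.

For part (2), the transformations $m(a,-)$, $m(a',-)$ and their composite $m(aa',-)$ are all semi-strict. So $\chi(R_{a,b},R_{a',b'})$ is an identity by Lemma \ref{composite}. By the $\Gray$-category axioms, the property that $\chi(u,v)$ is an identity is closed under vertical composition and inverses in each variable. By part (1) we may thus assume that $u=R_{a,b}\,c$, and then $\chi(u,v)=\chi(R_{a,b},cv)$. Applying part (1) to $cv\in\cS$ reduces us to $\chi(R_{a,b},R_{a',b'}\,c')=\chi(R_{a,b},R_{a',b'})\,c'$, which is an identity.
\end{proof}

\subsection{Necessity of the condition}

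Let $\cS_1$ be the group of those members of $\cS$ which are endomorphisms of the identity $1$-cell of $\fK$. Let $V$ be its image in $\pi_2\fK=\pi_3(T,x)$.

\begin{proposition}\label{three}
There are morphisms of Crans $4$-groupoids $T_1\to T^x\to T_2\leftarrow T_3$, each having one object, with the following properties.
\begin{enumerate}
\item $\pi_4T_1=0$, and $\pi_3T_1\to\pi_3T^x$ has image $V$.
\item $T^x\to T_2$ is an isomorphism on $\pi_2$, and has kernel $V$ on $\pi_3$.
\item $\pi_3T_3=0$, and $\pi_2T_3\to\pi_2T_2$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{braidings}, the identity $1$-cell, the $2$-cells in $\cS_1$ and the identity $3$-cells form a sub-$\Gray$-groupoid of $\fK$. It is closed under $m$, since each component in (B2) or (B3) has a $1$-cell as an input and is an identity when its $1$-cell inputs are. This defines $T_1$ and proves part (1).

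Next observe that a Crans $4$-groupoid with one object, one $1$-cell and only identity $4$-cells amounts to a braided strict monoidal groupoid whose objects form a group. Indeed, the existence of the cells in (B3) says that $R$ is natural and satisfies one hexagon, and (B2) is the other hexagon. Associativity of $m$ is automatic: the two ternary composites both give $m$ when $1_x$ is substituted in any variable, so they have the same components of dimension at most two.

Identifying $2$-cells of $\fK$ which are joined by a $3$-cell produces such a braided groupoid. Its unit has automorphism group $\pi_3(T,x)$, and this group acts centrally on all morphisms by tensoring. Let $T_2$ be the quotient by the action of $V$. The evident map $T^x\to T_2$ satisfies part (2).

Let $T_3\subseteq T_2$ have all objects of this braided groupoid, and the morphisms represented by members of $\cS$. It is closed under tensor products and contains the braiding. An automorphism of its unit is represented in $\cS_1$, and so is trivial in $T_2$. This proves part (3).
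\end{proof}

\begin{theorem}\label{necessity}
For every realisation functor $\rho$ on Crans $4$-groupoids and every Crans $4$-groupoid $T$, the space $\rho T$ satisfies \eqref{star}.
\end{theorem}

\begin{proof}
Every component of $\rho T$ contains an object $x$, so it suffices to treat $\rho T^x$. Let $u,v\in\pi_2\rho T^x$, and let $w$ be either $u\eta_2$ or $[u,v]$. By part (3) of Proposition \ref{three}, the images of $u$ and $v$ in $\rho T_2$ lift to $\rho T_3$, whose third homotopy group is zero. So $w$ maps to zero in $\rho T_2$, and part (2) gives $w\in V$. By part (1), $w$ lifts to $\rho T_1$. Then $w\eta_3$ lifts to $\pi_4\rho T_1=0$.
\end{proof}

\section{The semi-strictly generated $4$-groupoid of a simplicial group}\label{sec:fund}

Our goal in this section is to make $\Pi$ compatible with products. We specify the action of each edge as a semi-strict transformation, and let a general $1$-cell act by the corresponding composite. No three-dimensional pasting calculations are needed, because of the following lemma.

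\subsection{Lifting multimaps}

\begin{lemma}\label{lifting}
Let $Q\colon\fE\to\fC$ be a weak equivalence of $\Gray$-groupoids.
\begin{enumerate}
\item Two parallel multimaps into $\fE$ are equal if they have the same components of dimension at most two and the same composite with $Q$.
\item Let $F\colon\fA,\fB\to\fC$ be a binary map. Data in $\fE$ as in \textup{(B1)} and \textup{(B2)}, which $Q$ sends to the corresponding data of $F$, extend to a unique binary map $\tilde F$ with $Q\tilde F=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Remark \ref{components} and the fact that $Q$ is bijective on $3$-cells with a given boundary. In part (1), corresponding components of dimension three are parallel and have the same image, so they agree. In part (2), the boundary of each cell required in (B3) is already specified, so the corresponding component of $F$ has a unique lift. Each remaining axiom equates two parallel $3$-cells with the same image under $Q$.
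\end{proof}

\begin{remark}\label{cartesian}
There is a multimap $\fA_1,\dots,\fA_n\to\fA_i$ obtained from the identity of $\fA_i$ by inserting copies of $\one$ and precomposing with the maps $\fA_j\to\one$. Since each $[\fB,-]$ preserves products, these assemble to a multimap $c\colon\fA_1,\dots,\fA_n\to\prod_i\fA_i$. By checking on projections, we see that the maps $c$ are natural and closed under substitution. For $n=2$, all components of $c$ in (B2) and (B3) are identities.
\end{remark}

\subsection{The product maps}

\begin{proposition}\label{mu}
There are binary maps $\mu\colon\Pi Y,\Pi Z\to\Pi(Y\times Z)$ with the following properties.
\begin{enumerate}
\item $\mu(y,-)$ and $\mu(-,z)$ are induced by the inclusions of $\{y\}\times Z$ and $Y\times\{z\}$.
\item $\mu(e,-)$ is semi-strict for every edge $e$ of $Y$.
\item $\mu$ is natural in $Y$ and $Z$.
\item $\mu$ is associative.
\end{enumerate}
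\end{proposition}

\begin{proof}
The map $Q\colon\Pi(Y\times Z)\to\Pi Y\times\Pi Z$ is a weak equivalence by Theorem \ref{Pi} part (2). We lift $c$ along it, taking part (1) as the definition of the data (B1).

Let $e\colon y\to y'$ and $e'\colon z\to z'$ be edges, possibly degenerate. The square $e\times e'$ consists of a triangle $\sigma$ through $(y,z')$ and a triangle $\sigma'$ through $(y',z)$. Put
\begin{equation}\label{square}
\mu(e,e')=\langle\sigma'\rangle^{-1}\circ\langle\sigma\rangle\colon(e,z')(y,e')\Rightarrow(y',e')(e,z).
\end{equation}
Both triangles have degenerate projections to $Y$ and to $Z$, so $Q\mu(e,e')$ is an identity. If $e$ or $e'$ is degenerate then so are both triangles, and $\mu(e,e')$ is itself an identity.

Squares filled by a $2$-cell in a $\Gray$-groupoid form a groupoid under pasting in either of the two directions. The $1$-cells of $\Pi Z$ form a free groupoid. So for a fixed edge $e$ there is a unique extension of \eqref{square} to all $1$-cells $g$ of $\Pi Z$ which takes composition to pasting, that is,
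\begin{equation}\label{second}
\mu(e,g'g)=\big(\mu(y',g')\mu(e,g)\big)\circ\big(\mu(e,g')\mu(y,g)\big).
\end{equation}
The $1$-cells of $\Pi Y$ also form a free groupoid. So for fixed $g$ there is a unique extension to all $1$-cells $f$ of $\Pi Y$ satisfying the equation in (B2). Each $\mu(f,g)$ is a pasting of cells \eqref{square} and their inverses, and is sent to an identity by $Q$. It is an identity when $f$ or $g$ is. Lemma \ref{lifting} part (2) now gives $\mu$ with $Q\mu=c$.

For part (2), equation \eqref{second} shows that each compositor of $\mu(e,-)$ is an endomorphism. Its image under $Q$ is an identity, so it is an identity.

For part (3), a simplicial map sends edges to edges, and \eqref{square} and \eqref{second} also hold for degenerate edges. Hence the data (B1) and (B2) are natural. Since $c$ is natural, Lemma \ref{lifting} part (1) applies.

For part (4), consider the two composites $\Pi Y,\Pi Z,\Pi W\to\Pi(Y\times Z\times W)$. Both become $c$ after projecting to $\Pi Y\times\Pi Z\times\Pi W$. Substitute an object into any one variable. By parts (1) and (3), both composites become the map $\mu$ for the other two variables, followed by the same inclusion. They therefore have the same components of dimension at most two, and Lemma \ref{lifting} part (1) applies again.
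\end{proof}

\begin{corollary}\label{TG}
For each simplicial group $G$ there is a semi-strictly generated $4$-groupoid $T_G$ with one object and hom $\Pi G$. Its composition $m$ is $\mu$ followed by the map induced by multiplication in $G$.
\end{corollary}

\begin{proof}
The unit and associativity axioms follow from parts (1), (3) and (4) of Proposition \ref{mu}. The $1$-cells of $T_G$ form the group $G_0$. Each $2$-cell $a$ is a composite of edges and their inverses, and $a\mapsto m(a,-)$ is functorial. So $T_G$ is semi-strictly generated by part (2).
\end{proof}

\section{The realisation functor}\label{sec:real}

We now show that $T_G$ remembers the $4$-type of the classifying space of $G$. A cubical nerve is convenient here, since multimaps can be substituted directly into its cubes.

\subsection{Path objects}

For a $\Gray$-groupoid $\fA$, put $P\fA=[\two,\fA]$. By Definition \ref{transfors}, a $k$-cell of $P\fA$ is a triple $(c_0,c_1,\bar c)$, where $c_0,c_1$ are $k$-cells of $\fA$ and $\bar c$ is a $(k+1)$-cell. For $k=3$ we read `$4$-cell' as `equation'.

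For $k=0$ we have $\bar c\colon c_0\to c_1$. For $k\geq1$, let $\bar s$ and $\bar t$ be the third entries of the source and target of the triple. One end of $\bar c$ is then a composite of $\bar s$ with a whiskering of one $c_i$, and the other end is a composite of $\bar t$ with a whiskering of $c_{1-i}$. Since all cells are invertible, such a composite can be solved uniquely for either factor.

It follows from this description that $P\fA$ is a $\Gray$-groupoid and that $P$ preserves limits. A $\Gray$-functor $F\colon\fA\to\fB$ of $\Gray$-groupoids induces maps
\[\hat\partial F\colon P\fA\to P\fB\times_{\fB\times\fB}(\fA\times\fA),\qquad\hat\varepsilon_iF\colon P\fA\to P\fB\times_{\fB}\fA\quad(i=0,1).\]

\begin{lemma}\label{leibniz}\leavevmode
\begin{enumerate}
\item If $F$ is a fibration then $\hat\varepsilon_iF$ is a trivial fibration.
\item If $F$ is a fibration then so is $\hat\partial F$.
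\item If $F$ is a trivial fibration then so is $\hat\partial F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each lifting problem for $k$-cells we are given the image of $(c_0,c_1,\bar c)$ in $P\fB$.

In part (1) we also know the boundary in $P\fA$ and the cell $c_i$, and hence one end of $\bar c$. Lift $\bar c$ with this end prescribed, and solve the other end for $c_{1-i}$. By uniqueness of solutions in $\fB$, this cell has the required image. Parallel $3$-cells of $P\fA$ with the same $c_i$ are equal, by the same uniqueness in $\fA$.

In part (2) we know $c_0$, $c_1$ and the source in $P\fA$, and hence the end of $\bar c$ containing $\bar s$. Lift $\bar c$ with this end prescribed, and solve the other end for $\bar t$.

In part (3) we know both ends of $\bar c$, so it can be lifted. For $k=3$ this uses injectivity of $F$ on parallel $3$-cells. Parallel $3$-cells of $P\fA$ are determined by $c_0$ and $c_1$.
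\end{proof}

\subsection{The cubical nerve}

We use cubical sets with faces and degeneracies, and their geometric product $\otimes$. By \cite[Section 8.4]{Cisinski06} they form a model category whose fibrations are the cubical Kan fibrations. Triangulation $|-|$ is a strong monoidal left Quillen equivalence to simplicial sets. Its right adjoint is given by $(\Sing Y)_n=\mathbf{sSet}((\Delta^1)^n,Y)$.

\begin{definition}
The \emph{cubical nerve} $N\fA$ of a $\Gray$-groupoid has as $n$-cubes the multimaps $\two,\dots,\two\to\fA$ of arity $n$, that is, the objects of $P^n\fA$. Faces and degeneracies are induced by $\one\rightrightarrows\two\to\one$.
\end{definition}

By substitution, a binary map $\fA,\fB\to\fC$ induces a map $N\fA\otimes N\fB\to N\fC$. This construction is associative and unital.

Let $\mu_n$ be the $n$-fold iterate of $\mu$, and let $\iota\colon\two\to\Pi\Delta^1$ select the edge. Define
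\[\theta_Y\colon\Sing Y\to N\Pi Y,\qquad y\longmapsto\Pi y\circ\mu_n\circ(\iota,\dots,\iota).\]
By Proposition \ref{mu}, this is a natural map of cubical sets and is compatible with products.

\begin{proposition}\label{nerve}\leavevmode
\begin{enumerate}
\item $N$ preserves limits, fibrations and weak equivalences.
\item For a Kan complex $Y$, the map $\theta_Y$ exhibits $N\Pi Y$ as the $3$-truncation of $Y$.
\item There is a natural weak equivalence $\Sing N_3\fA\to N\fA$ which is the identity on vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), $N$ preserves limits because $P$ does. For a cubical set $L$, let $\fA^L$ be the limit of the $P^n\fA$ over the cubes of $L$. Its objects are the maps $L\to N\fA$, and $\fA^{\square^1\otimes L}=P(\fA^L)$. A boundary inclusion $L\subset\square^n$ is an iterated pushout product of copies of $\partial\square^1\subset\square^1$. For an open box, one factor is replaced by an endpoint inclusion. So the map
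\[\fA^{\square^n}\to\fA^L\times_{\fB^L}\fB^{\square^n}\]
is obtained from $F\colon\fA\to\fB$ by applying $\hat\partial$ repeatedly, together with one $\hat\varepsilon_i$ in the case of a box. Trivial fibrations are surjective on objects. Hence Lemma \ref{leibniz} shows that $N$ preserves fibrations and trivial fibrations. As all $\Gray$-groupoids are fibrant, $N$ preserves weak equivalences by Ken Brown's lemma.

For part (2), we may assume that $Y$ is a $3$-type, since $\Pi$ sends the truncation map to a weak equivalence. By part (1), $N$ preserves homotopy pullbacks and the terminal object. So do $\Sing$ and the restriction of $\Pi$ to $3$-types, since they induce equivalences of homotopy theories. Therefore $\Omega^n\theta_Y$ is identified with $\theta_{\Omega^nY}$, at every base point. But $\theta$ is always bijective on $\pi_0$, because the vertices and edges of $N\fA$ are the objects and $1$-cells of $\fA$. So $\theta_Y$ is a weak equivalence.

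For part (3), compose $\theta_{N_3\fA}$ with the image under $N$ of the counit $\Pi N_3\fA\to\fA$. The counit is a weak equivalence by Theorem \ref{Pi}.
\end{proof}

For a semi-strict $4$-groupoid $T$, applying $|N-|$ to the homs gives a simplicial category. Let $BT$ be its classifying space.

\begin{theorem}\label{realisation}\leavevmode
\begin{enumerate}
\item $B$ is a realisation functor on semi-strict $4$-groupoids.
\item For a reduced simplicial set $X$, the space $BT_{GX}$ is the $4$-truncation of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The homotopy category of the simplicial category above is a groupoid. Its classifying space therefore has set of components $\pi_0T$, and its loop space at $x$ is naturally equivalent to $|NT(x,x)|$, compatibly with composition. Part (1) now follows from Proposition \ref{nerve} part (3).

For part (2), put $G=GX$, which is a Kan complex. There are maps of simplicial monoids
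\[G\longleftarrow|\Sing G|\xrightarrow{\ |\theta|\ }|N\Pi G|.\]
The first is a weak equivalence, and the second is a $3$-truncation by Proposition \ref{nerve} part (2). Passing to classifying spaces gives the result.
\end{proof}

\section{Strictification}\label{sec:strict}

By Lemma \ref{composite}, the only reason that $T_G$ can fail to be a Crans $4$-groupoid is the presence of non-identity interchangers between the cells $m(f,g)$. We show that under \eqref{star} these can be collapsed without changing the homotopy type.

\subsection{Thin ideals}

An \emph{ideal} in a $\Gray$-groupoid is a set of $3$-cells which contains the identities and is closed under composition, inverses, and whiskering by $1$- and $2$-cells. An \emph{ideal} of $2$-cells in a $2$-groupoid is defined in the same way. An ideal is \emph{thin} if all of its endomorphisms are identities.

\begin{lemma}\label{quotient}
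Let $T$ be a semi-strict $4$-groupoid with one object and hom $\fG$. Let $K$ be a thin ideal of $\fG$ which is stable under $m(x,-)$ and $m(-,x)$ for all objects $x$ of $\fG$. Then there is a morphism $T\to T/K$ of semi-strict $4$-groupoids which is bijective on cells of dimension at most two, sends $K$ to identities, and induces isomorphisms on homotopy groups.
\end{lemma}

\begin{proof}
Identify $2$-cells of $\fG$ that are joined by a member of $K$, and identify each $3$-cell $\Gamma$ with all composites $\kappa'\Gamma\kappa$ for $\kappa,\kappa'\in K$. Since $K$ is thin, this replaces each groupoid of $2$- and $3$-cells by an equivalent quotient. Composition and whiskering descend because $K$ is an ideal. Interchangers descend because they are natural in $3$-cells. We obtain a trivial fibration $\fG\to\fG/K$ which is the identity on objects and $1$-cells.

The data (B1) of $m$ descend by stability of $K$. The data (B2) and the compositors are indexed by $1$-cells, and so present no difficulty. Suppose that $\kappa\colon\psi\Rrightarrow\psi'$ lies in $K$. By naturality of the transformation $m(f,-)$ in $3$-cells, $m(f,\psi)$ and $m(f,\psi')$ differ by whiskerings of cells $m(x,\kappa)$, which lie in $K$. Likewise $m(\psi,g)$ and $m(\psi',g)$ differ by whiskerings of cells $m(\kappa,y)$, by the perturbation axiom for $m(\kappa,-)$. So all components of $m$ descend. Every composable configuration of cells in $\fG/K$ lifts to $\fG$. Hence the axioms for a binary map descend, as do the unit and associativity axioms.
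\end{proof}

\begin{lemma}\label{freeproduct}
Let $\cH$ be a $2$-groupoid whose underlying groupoid is a free product $\cS*\cR$ of two subgroupoids containing all objects, with $\cR$ free. Let $K_0$ be a thin ideal in the sub-$2$-groupoid of all $2$-cells between arrows of $\cS$. Then the ideal $K$ of $\cH$ generated by $K_0$ is thin.
\end{lemma}

\begin{proof}
For an object $a$, let $C(a)$ be the group of $2$-cells with source $1_a$ under horizontal composition, and let $\partial$ be the target map. The interchange law gives
\begin{equation}\label{peiffer}
(\partial c)\,d\,(\partial c)^{-1}=cdc^{-1}\qquad(c,d\in C(a)).
\end{equation}
Let $M(b)\subseteq\cS(b,b)$ consist of the arrows $u$ admitting a $2$-cell $\lambda(u)\colon1_b\Rightarrow u$ in $K_0$. This $2$-cell is unique by thinness. So $\lambda$ is a homomorphism, and it commutes with conjugation by arrows of $\cS$.

Whiskering a member of $K$ by the inverse of its source gives a product of elements $\gamma\lambda(u)\gamma^{-1}$, where $\gamma\colon b\to a$ is an arrow of $\cH$ and $u\in M(b)$. It suffices to show that $\partial$ is injective on the subgroup $D\subseteq C(a)$ generated by these elements.

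Let $M'$ be the kernel at $a$ of $\cS*\cR\to(\cS/M)*\cR$. Choose arrows $\gamma_i\colon b_i\to a$ representing the double cosets, so that every arrow into $a$ has the form $n\gamma_is$ with $n\in M'$ and $s\in\cS$. Then $M'$ is the free product of the groups $\gamma_iM(b_i)\gamma_i^{-1}$. This is an instance of the Kurosh theorem: the covering space associated with $M'$ is a tree of spaces, with one vertex space of fundamental group $M(b_i)$ for each $i$.

We may therefore define a homomorphism $\lambda'\colon M'\to C(a)$ by $\lambda'(\gamma_iu\gamma_i^{-1})=\gamma_i\lambda(u)\gamma_i^{-1}$, and it satisfies $\partial\lambda'=1$. For $\gamma=n\gamma_is$, equation \eqref{peiffer} gives
\[\gamma\lambda(u)\gamma^{-1}=\lambda'(n)\,\big(\gamma_i\lambda(sus^{-1})\gamma_i^{-1}\big)\,\lambda'(n)^{-1}.\]
Thus $D$ lies in the image of $\lambda'$, on which $\partial$ is injective.
\end{proof}

\subsection{Sufficiency of the condition}

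Let $X$ be a reduced simplicial set, and put $G=GX$ and $H=G(\sk_2X)\subseteq G$. Then $H_0=G_0$ and $H_1=G_1$. Let $Y$ be the $2$-skeleton of the underlying simplicial set of $H$.

\begin{lemma}\label{vanishing}
If $X$ satisfies \eqref{star}, then $\pi_3Y\to\pi_3G$ is zero at every base point.
\end{lemma}

\begin{proof}
Translation by $G_0$ preserves $Y$, so we may take the identity as base point. Since $Y$ has dimension two, $\pi_3Y$ is generated by Whitehead products and by classes $w\eta_2$ with $w\in\pi_2Y$. Whitehead products vanish in the group $G$.

The image of $w$ in $\pi_2H$ corresponds to a class $\tilde w\in\pi_3(\sk_2X)$. Under $\pi_3G\cong\pi_4X$, the image of $w\eta_2$ corresponds to that of $\tilde w\eta_3$. Now $\sk_2X$ also has dimension two, so $\tilde w$ is a sum of classes $\pm u\eta_2$ and $\pm[u,v]$. Composition with the suspension $\eta_3$ is additive. Hence $\tilde w\eta_3$ vanishes in $X$ by \eqref{star}.
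\end{proof}

\begin{proposition}\label{sufficiency}
If $X$ satisfies \eqref{star}, then there is a morphism from $T_G$ to a Crans $4$-groupoid which induces isomorphisms on homotopy groups.
\end{proposition}

\begin{proof}
By Theorem \ref{Pi} part (1), the map $\Pi Y\to\Pi G$ is bijective on objects and $1$-cells, and injective on $2$-cells. In each hom of $\Pi G$, the $2$-cells coming from $\Pi Y$ form a free factor $\cS$. A complement $\cR$ is free on the whiskerings of the non-degenerate triangles outside $Y$.

Let $K_0$ be the set of images of the $3$-cells of $\Pi Y$. By injectivity on $2$-cells, $K_0$ is closed under composition, and an endomorphism in $K_0$ is the image of an endomorphism in $\Pi Y$. Up to whiskering, the latter is an element of $\pi_3Y$. So $K_0$ is thin by Lemma \ref{vanishing}.

Let $K$ consist of the ideals generated by $K_0$ in the homs of $\Pi G$. These are thin by Lemma \ref{freeproduct}. The set $K_0$ is stable under whiskering by $1$-cells. It is also stable under $m(x,-)$ and $m(-,x)$, since left and right translation by $G_0$ preserve $Y$. So $K$ has the same stability properties, and Lemma \ref{quotient} gives $T_G\to T_G/K$.

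It remains to show that each $m(f,-)$ is semi-strict in $T_G/K$. For edges $e$ and $e'$, the two triangles which define $m(e,e')$ by \eqref{square} are $(s_0e)(s_1e')$ and $(s_1e)(s_0e')$, and these lie in $H_2$. Hence every $m(f,g)$ comes from $\Pi Y$. Every interchanger between two such cells thus lies in $K_0$, and becomes an identity in the quotient. By Lemma \ref{composite}, the $1$-cells $f$ for which $m(f,-)$ is semi-strict in $T_G/K$ are closed under composition and inverses. They include the edges by Proposition \ref{mu} part (2), and the edges generate.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a homotopy $4$-type.
\begin{enumerate}
\item There is a semi-strictly generated $4$-groupoid $T$ with $BT\simeq X$.
\item The following are equivalent.
\begin{enumerate}
\item $X\simeq BT$ for some Crans $4$-groupoid $T$.
\item $X\simeq\rho T$ for some Crans $4$-groupoid $T$ and some realisation functor $\rho$ on Crans $4$-groupoids.
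\item $X$ satisfies \eqref{star}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
To construct models we may treat each component separately and take the disjoint union. So assume for this purpose that $X$ is a reduced simplicial set. Part (1) follows from Corollary \ref{TG} and Theorem \ref{realisation}.

In part (2), (a) implies (b) by Theorem \ref{realisation} part (1), and (b) implies (c) by Theorem \ref{necessity}. If (c) holds, then the morphism of Proposition \ref{sufficiency} induces a weak equivalence from $BT_{GX}\simeq X$ to the realisation of a Crans $4$-groupoid. This gives (a).
\end{proof}

\section{Relation to earlier obstructions}\label{sec:relation}

\subsection{Examples and comparisons}

\begin{example}
The $4$-type of $S^2$ fails \eqref{star}, and so does that of any space with $S^2$ as a retract.

The second equation in \eqref{star} does not follow from the first. By \cite{Hilton}, $\pi_4(S^2\vee S^2)$ has three independent summands $\mathbb Z/2$, generated by $\iota_1\eta_2\eta_3$, $\iota_2\eta_2\eta_3$ and $[\iota_1,\iota_2]\eta_3$. Attach a $5$-cell along the sum of all three. The class $[\iota_1,\iota_2]\eta_3$ survives, and in this space both equations fail. In general, however, the identity
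\[(u+v)\eta_2=u\eta_2+v\eta_2\pm[u,v]\]
shows that the first equation, imposed for \emph{all} $u$, implies the second. So the second is a separate condition only when one tests on a set of generators of $\pi_2$. For instance, killing $\iota_1\eta_2\eta_3$ and $\iota_2\eta_2\eta_3$ leaves $(\iota_1+\iota_2)\eta_2\eta_3=[\iota_1,\iota_2]\eta_3\neq0$.
\end{example}

\begin{example}
Condition \eqref{star} holds if $\pi_2$ or $\pi_3$ vanishes at every base point, as for $S^3$ and $\mathbb CP^2$. Since $2\eta_3=0$, it also holds whenever $\pi_4$ has no element of order two. In particular, every rational $4$-type is modelled by a Crans $4$-groupoid.
\end{example}

\begin{remark}\label{gjos}
For a $1$-cell $a$ of $\fK$, the cell $w=R_{a,a}\,a^{-2}$ is an endomorphism of the identity, and Lemma \ref{braidings} makes $\chi(w,w)$ trivial. This is the same phenomenon as in \cite{GJOS}. There the setting is symmetric, triviality of interchangers with the symmetry is part of the strictness assumed, and skeletality provides the inverse of $a$. Here the triviality is forced by closure of the semi-strict actions under composition. Theorem \ref{main} shows moreover that no further obstruction exists, even for spaces with non-trivial fundamental group.
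\end{remark}

\begin{remark}
If $a$ is only an equivalence, then turning $R_{a,a}$ into an endomorphism of the identity requires unit and counit cells. These need not lie in $\cS$. This is why Theorem \ref{necessity} gives no counterexample to Crans' conjecture on weak $4$-categories.
\end{remark}

\section{Conclusion}

The theorem of Joyal and Tierney does not extend to $4$-teisi. With strict inverses, asking every $2$-cell to act semi-strictly kills $\eta_2\eta_3$ on $\pi_2$, and this is the only restriction that it places on homotopy types. Asking only a generating set of $2$-cells to act semi-strictly places no restriction at all. Thus the passage from semi-strict to semi-strictly generated transformations, introduced in \cite{Miranda} to obtain a closed structure, also suffices to realise every homotopy $4$-type with strict inverses.

\section{Appendices}

\subsection{Higher cells between $\Gray$-functors}

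We list the data that we use, for a $\Gray$-groupoid $\fB$. The axioms are displayed in full in \cite[Section 8]{Miranda}.

\begin{definition}\label{transfors}
Let $F,F'\colon\fA\to\fB$ be $\Gray$-functors. A \emph{unital trinatural transformation} $p\colon F\to F'$ consists of
\begin{itemize}
\item $1$-cells $p_X\colon FX\to F'X$;
\item $2$-cells $p_f\colon p_Y\,Ff\Rightarrow F'f\,p_X$ for $f\colon X\to Y$, which are identities when $f$ is;
\item $3$-cells $p_\phi$ between $p_g\circ(p_Y\,F\phi)$ and $(F'\phi\,p_X)\circ p_f$, for $\phi\colon f\Rightarrow g$;
\item \emph{compositors} $p_{g,f}\colon(F'g\,p_f)\circ(p_g\,Ff)\Rrightarrow p_{gf}$.
\end{itemize}
The cells $p_\phi$ are natural in $3$-cells and respect identities and vertical composition. The compositors are natural in $2$-cells, associative, and trivial when $f$ or $g$ is an identity.

A \emph{trimodification} $\sigma\colon p\Rightarrow q$ consists of $2$-cells $\sigma_X\colon p_X\Rightarrow q_X$ and $3$-cells
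\[\sigma_f\colon(F'f\,\sigma_X)\circ p_f\Rrightarrow q_f\circ(\sigma_Y\,Ff).\]
The latter are natural in $2$-cells, compatible with compositors, and trivial when $f$ is an identity.

A \emph{perturbation} $\Omega\colon\sigma\Rrightarrow\tau$ consists of $3$-cells $\Omega_X\colon\sigma_X\Rrightarrow\tau_X$ such that, for each $f$, the whiskered $\Omega_X$ followed by $\tau_f$ equals $\sigma_f$ followed by the whiskered $\Omega_Y$.
\end{definition}

\subsection{Composition of transformations}

\begin{remark}\label{compformula}
The composite of $p\colon F\to F'$ and $q\colon F'\to F''$ has $(qp)_X=q_Xp_X$ and $(qp)_f=(q_f\,p_X)\circ(q_Y\,p_f)$. For $f\colon X\to Y$ and $g\colon Y\to Z$, its compositor has source
\[(F''g\,q_f\,p_X)\circ(F''g\,q_Y\,p_f)\circ(q_g\,p_Y\,Ff)\circ(q_Z\,p_g\,Ff).\]
It first exchanges the middle two factors by the interchanger $\chi(q_g,p_f)$, giving
\[(F''g\,q_f\,p_X)\circ(q_g\,F'f\,p_X)\circ(q_Z\,F'g\,p_f)\circ(q_Z\,p_g\,Ff).\]
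It then applies $q_{g,f}\,p_X$ to the left pair and $q_Z\,p_{g,f}$ to the right pair.
\end{remark}

\end{document}
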